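\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cZh}{\widehat{\mathcal Z}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\ad}{\mathrm{ad}}
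\newcommand{\fix}{\mathrm{fix}}
\newcommand{\uni}{\mathrm{uni}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Exact Asymptotics of Minimal Errors]
{Exact Asymptotics of Minimal Errors for Heat Equations with
Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, including the asymptotic constant, the smallest error with
which a stochastic heat equation with multiplicative noise can be solved
from $N$ values of the scalar components of the driving Brownian motion.
We treat adaptive, fixed, and uniform time discretizations, and the
covariance has to be compact but need not be of trace class. The optimal
constants are achieved by a Milstein scheme on nested grids with a linear
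correction. In particular, we prove a conjecture of M\"uller-Gronbach and
Ritter on uniform discretizations. For space-time white noise our formula
remains a lower bound, but in general it is not attained.
\end{abstract}

\maketitle

\section{Introduction}

A numerical method for a stochastic evolution equation sees only finitely
many values of the scalar Brownian motions that make up the noise. One
would like to know how a budget of $N$ values should be spread over the
components and over time, and how small the error can be made in this way.

We answer these questions, up to a factor $1+o(1)$, for the equation
\begin{equation}\label{she}
dX(t) = \Delta X(t)\,dt + g(X(t))\cdot dW(t), \qquad X(0)=\xi,
\end{equation}
on $H=L_2(]0,1[^d)$. Here $g\in C^1(\R)$ has a bounded derivative, and
$W=\sum_{\bi\in\N^d}\lambda_\bi^{1/2}\beta_\bi h_\bi$ with the Dirichlet
eigenfunctions $h_\bi$ of $\Delta$ and independent Brownian motions
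$\beta_\bi$. The error of an approximation $\Xt$ is
\[
e(\Xt)=\Bigl(E\int_0^1\|X(t)-\Xt(t)\|^2\,dt\Bigr)^{1/2}.
\]
Let $e^\fix(N)$ be the minimal error among all methods that evaluate the
$\beta_\bi$ at no more than $N$ nodes chosen in advance. We write
$e^\uni(N)$ if all evaluated components must share one equidistant grid,
and $e^\ad(N)$ if the nodes may be chosen sequentially, at most $N$ on
average.

To describe the results let $\lambda_\bi=|\bi|^{-\gamma}$, and put
$p=(d+2)/(\gamma+4)$. If $\max(0,d-2)<\gamma<2d$, then
\[
e^\ad(N)^2\sim C_{d,\gamma}\cdot
\Bigl(\int_0^1E\|g(X(t))\|^{2p}\,dt\Bigr)^{1/p}\cdot
N^{-(\gamma+2-d)/(d+2)}
\]
with an explicit constant $C_{d,\gamma}$, and if $\gamma\ge 2d$, then
\[
e^\ad(N)\sim\frac1{\sqrt{6N}}\sum_{|\bi|\le N^{1/(d+2)}}
\lambda_\bi^{1/2}\int_0^1E\|g(X(t))\cdot h_\bi\|\,dt .
\]
The same formulas hold for $e^\fix(N)$ if the random norms are replaced
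by their root mean squares, see Theorem~\ref{t2}. Theorem~\ref{t3} gives
the exact asymptotics of $e^\uni(N)$, and it shows that uniform
discretizations have the optimal order if and only if $\gamma<d$.

The closest earlier work is that of M\"uller-Gronbach, Ritter (2007a,
2007b). For trace class noise they find the order of $e^\fix(N)$, by a
lower bound in the first paper and by an implicit Euler scheme with
non-uniform time discretization in the second. They obtain the order of
$e^\uni(N)$ for $g=1$, and in (2007b, Sec.~5) they conjecture that
\begin{equation}\label{conj}
e^\uni(N)\ge c\cdot N^{-1/2+d/(2(\gamma+2))}
\end{equation}
for general $g$ and $\gamma>d$. Under the same assumptions on $g$ and
$\xi$ we replace these orders by exact asymptotics, admit adaptive
methods, drop the trace class condition, and prove \eqref{conj}, apart
from the trivial case of a deterministic solution. We cover every
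non-increasing, regularly varying decay of the eigenvalues to zero for
which the equation with $g=1$ has an $H$-valued solution. Decay to zero
cannot be dispensed with, see Theorem~\ref{t4}.

The non-uniform Euler scheme has been carried over to the sphere by
Kazashi, Le Gia (2019). Hong, Jin, Wang (2025) study limit distributions
of the errors of particular schemes. To our knowledge, exact constants
for minimal errors of the present kind have been available only for
equations with a finite-dimensional state. See Hofmann,
M\"uller-Gronbach, Ritter (2001) for scalar equations, and
St\c{e}pie\'n (2023) for scalar equations with countably many additive
noise components on a common, fixed grid.

We use several known ideas. A coarse pilot approximation that controls
the local step-size, and lower bounds by conditioning on the data, are
the approach of Hofmann, M\"uller-Gronbach, Ritter (2001). Jentzen,
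R\"ockner (2015) exploit that a Milstein scheme needs no iterated
integrals if the noise acts by pointwise multiplication. That $X$ looks
like $g(X)$ times the solution of the linear equation on small scales is
a familiar principle, see, e.g., Foondun, Khoshnevisan, Mahboubi (2015).
Our main tool, Theorem~\ref{t1}, is a version of this principle for
discretization errors.

Section~\ref{s2} contains the assumptions and Section~\ref{s3} the
algorithm. Its error is analyzed in Section~\ref{s4}, and the minimal
errors are determined in Section~\ref{s5}. The proofs are collected in
Section~\ref{s6}.

\section{Assumptions}\label{s2}

Let $\scp{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and the
norm of $H$. For $\bi\in\N^d$ with Euclidean norm $|\bi|$ put
\[
h_\bi(u)=2^{d/2}\prod_{\ell=1}^d\sin(i_\ell\pi u_\ell),\qquad
\mu_\bi=\pi^2|\bi|^2,\qquad S_\bi(t)=e^{-\mu_\bi t}\,1_{\{t\ge0\}}.
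\]
The heat semigroup is given by $S(t)h_\bi=S_\bi(t)h_\bi$; note the
convention $S(t)=0$ for $t<0$. We assume that
$\lambda_\bi=\lambda(|\bi|)$, where
$\lambda:[1,\infty[\,\to\,]0,\infty[$ is non-increasing and regularly
varying of index $-\gamma$, and
\[
\sum_{\bi\in\N^d}\lambda_\bi/\mu_\bi<\infty,\qquad
\lim_{x\to\infty}\lambda(x)=0 .
\]
The first condition is necessary for an $H$-valued solution if $g=1$,
and for $d\ge2$ it implies the second. We have $\gamma\ge\max(0,d-2)$.

Furthermore, $\xi\in H$, and $g\in C^1(\R)$ has a bounded derivative. We
write $g(x)=g\circ x$ for $x\in H$, and products of functions are
pointwise. We assume that $g(S(t)\xi)\ne0$ for some $t\in[0,1]$.
Otherwise $X(t)=S(t)\xi$, and all minimal errors vanish.

Let $(\cF_t)$ be the augmented filtration of the $\beta_\bi$. By
$\|\cdot\|_q$ we denote the norm of
$L_q(\Omega\times[0,1]\times\,]0,1[^d)$, and by $\cH$ the space of
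progressively measurable $H$-valued processes $v$ with
$\|v\|_2<\infty$. For $v\in\cH$ let
\[
\cZ v(t)=\sum_{\bi\in\N^d}\lambda_\bi^{1/2}\int_0^t
S(t-s)(v(s)h_\bi)\,d\beta_\bi(s).
\]
The mild solution of \eqref{she} is the unique $X\in\cH$ with
$X=S(\cdot)\xi+\cZ g(X)$; see the lines after Lemma~\ref{l1}. Our last
assumption means that $\|g(X)\|_2>0$. The linear equation is solved by
\[
Z=\cZ1=\sum_{\bi}\lambda_\bi^{1/2}Z_\bi h_\bi,\qquad
Z_\bi(t)=\int_0^tS_\bi(t-s)\,d\beta_\bi(s).
\]

The symbols $\preceq$ and $\asymp$ stand for one-sided and two-sided
estimates with constants that depend only on $d,\lambda,\xi,g$, and
$\sim$ means that the ratio tends to one. Landau symbols may also depend
on other objects that are kept fixed. We put
\[
\rho(n)=\sum_\bi\lambda_\bi\min(1/n,1/\mu_\bi),\qquad
\tau(x)=\sum_{|\bi|>x}\lambda_\bi/\mu_\bi .
\]
We use Karamata's theorem, Potter's bounds, and asymptotic inversion of
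regularly varying functions as in Bingham, Goldie, Teugels (1987,
Sec.~1.5). In particular, $\tau$ is regularly varying of index
$d-2-\gamma$, and $\lambda(x)x^{d-2}$ is $\asymp\tau(x)$ if
$\gamma>d-2$ and is $o(\tau(x))$ if $\gamma=d-2$.

\section{The Algorithm}\label{s3}

The algorithm has three stages:
\begin{itemize}
\item[(i)] a pilot approximation by a Milstein scheme on nested grids,
\item[(ii)] the choice of further nodes,
\item[(iii)] a correction that is linear in the new data.
\end{itemize}

For stage (i) take $I\ge\sqrt d$, and split
$\cI=\{\bi\in\N^d:|\bi|\le I\}$ into the levels
\[
\cI_r=\{\bi\in\cI:4^{-r-1}<\lambda_\bi/\lambda(\sqrt d)\le4^{-r}\},
\qquad r=0,\dots,R,
\]
where $\cI_R$ is the last non-empty one. A \emph{nested discretization}
consists of $I$ and of $\nu_0,\dots,\nu_R\in\N$ with
$\nu_r/\nu_{r+1}\in\{1,2\}$. For $\bi\in\cI_r$ we put $n_\bi=\nu_r$ and
evaluate $\beta_\bi$ at the \emph{pilot nodes} $\ell/n_\bi$,
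$\ell=1,\dots,n_\bi$. The intervals $[(\ell-1)/\nu_r,\ell/\nu_r[$ are
called $r$-cells, and $[\lfloor s\rfloor_r,\lceil s\rceil_r[$ denotes the
$r$-cell that contains $s$.

Let $W_r=\sum_{\bi\in\cI_r}\lambda_\bi^{1/2}\beta_\bi h_\bi$ and
$W_r(J)=W_r(b)-W_r(a)$ for $J=[a,b[$. Given an integer $m$, we define
\begin{equation}\label{scheme}
\Xh(t)=S(t)\xi+\sum_{r=0}^R\sum_{J}S(t-b)
\Bigl(g(x_{r,J})\,W_r(J)+1_{\{r\le m\}}(gg')(x_{r,J})\,\Xi_{r,J}\Bigr).
\end{equation}
The inner sum extends over the $r$-cells $J=[a,b[$ with $b\le t$, and
\begin{align*}
x_{r,J}&=\nu_r\int_0^{1/\nu_r}S(s)\Xh(a)\,ds,\\
\Xi_{r,J}&=W_r(J)\sum_{q<r}W_q(J)+
\frac12\Bigl(W_r(J)^2-\frac1{\nu_r}\sum_{\bi\in\cI_r}\lambda_\bi
h_\bi^2\Bigr).
\end{align*}
This is a finite recursion, and $\Xh\in\cH$ by induction. For $g=1$ and
$\xi=0$ we write $\Zh$ instead of $\Xh$.

As an estimate of $g(X)$ we use $\Vh=\Theta_Kg(\Xh)$, where $K\ge1$ and
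\[
\Theta_Kv(t)=\min(1,K(1-t))\cdot
K\int_{(t-1/K)_+}^t\max(-K,\min(K,v(s)))\,ds .
\]
The map $\Theta_K$ is Lipschitz continuous on $\cH$, and
$\Theta_Kv\to v$ as $K\to\infty$. Let $\cA_L$ be the set of functions
$\alpha:[0,1]\to[0,\infty[$ with Lipschitz constant at most $L$ and
$\alpha(1)=0$. For $L=6K^3$ it contains all paths of the processes
\[
\alpha_\bi(t)=\|\Vh(t)h_\bi\|^2 .
\]

For stage (ii) put $F(0)=1/2$ and
\[
F(y)=\tfrac12-y+y^2(1-e^{-1/y})=\int_0^1(1-s)(1-e^{-s/y})\,ds,\qquad y>0.
\]
This function is decreasing and strictly convex, $F(y)\ge1/2-y$, and
$yF(y)$ increases to $1/6$. Given a price $\kappa>0$ per evaluation, let
\begin{equation}\label{psi}
\psi_\bi(a)=\min_{x\ge0}
\Bigl(a\,\frac{\lambda_\bi}{\mu_\bi}\,F(x/\mu_\bi)+\kappa x\Bigr),
\qquad a\ge0,
\end{equation}
and let $x_\bi(a)$ be the minimizer. For $k\in\N$ and $\alpha\in\cA_L$ we
define a set $T^*_\bi(\alpha)$ of nodes. It is empty if
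$\lambda_\bi\sup\alpha\le\kappa\mu_\bi^2$. Otherwise we divide each block
$[\ell/k,(\ell+1)/k]$ into
\[
1+\bigl\lfloor x_\bi\bigl(\alpha(\ell/k)+k^{-1/2}\bigr)/k\bigr\rfloor
\]
intervals of equal length and take their right endpoints. The adaptive
version of the algorithm evaluates $\beta_\bi$ on $T_\bi^*(\alpha_\bi)$,
and the version with fixed nodes on $T_\bi^*(E\alpha_\bi)$. Only finitely
many of these sets are non-empty.

In stage (iii), with $\cG$ denoting the $\sigma$-algebra generated by all
data, we put
\begin{equation}\label{out}
X^*=\Xh+\Vh\cdot\bigl(E(Z\,|\,\cG)-\Zh\bigr).
\end{equation}
Here $E(Z\,|\,\cG)$ is obtained from $Z$ by replacing each $\beta_\bi$
with its piecewise linear interpolant, continued as a constant after the
last node.

\section{Error Analysis}\label{s4}

The natural scale for the squared error is the quantity
\[
D=\sum_{\bi\in\cI}\lambda_\bi/n_\bi+\tau(I)
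\]
from M\"uller-Gronbach, Ritter (2007b). We call a sequence of nested
discretizations \emph{admissible} if $I\to\infty$, $\nu_R\to\infty$, and
$D\to0$. Unspecified limits refer to such a sequence. The first result
identifies the leading term of the error.

\begin{theorem}\label{t1}
For every admissible sequence and every $m$ we have
$\|X-\Xh\|_2^2=O(D)$. Moreover, for every bounded $V\in\cH$,
\[
\limsup_{m\to\infty}\ \limsup\
\frac{\|X-\Xh-V(Z-\Zh)\|_2^2}{D}\preceq\|g(X)-V\|_2^2 .
\]
\end{theorem}

An \emph{adaptive method} evaluates one Brownian motion at one point of
$]0,1]$ in each step. The index, the point, the decision to stop, and the
final output $\Xt\in L_2([0,1];H)$ are measurable functions of the values
observed so far. The cost $c(\Xt)$ is the expected number of evaluations,
which we take to be finite. For a finite set $T\subset\,]0,1]$ let
$\sigma_\bi^2(t,T)$ be the conditional variance of $Z_\bi(t)$ given
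$(\beta_\bi(s))_{s\in T}$.

\begin{prop}\label{p1}
Given an admissible sequence and $\epsilon>0$, there are $K$ and $m$ such
that eventually $\|\Vh-g(X)\|_2\le\epsilon$ and the following holds. Let
$\Xt$ be any adaptive method that starts with the pilot nodes, let
$T_\bi$ be the set of all its nodes for $\beta_\bi$, and let $X^*$ be
given by \eqref{out} with the same data. Then
\[
e(\Xt)\ge\cR-\epsilon D^{1/2},\qquad e(X^*)\le\cR+\epsilon D^{1/2},
\]
where
\[
\cR^2=\sum_{\bi\in\N^d}\lambda_\bi\,
E\int_0^1\alpha_\bi(t)\,\sigma_\bi^2(t,T_\bi)\,dt .
\]
\end{prop}

Thus the components decouple, and it remains to minimize
\[
\Phi_\bi(\alpha,T)=\lambda_\bi\int_0^1\alpha(t)\,\sigma_\bi^2(t,T)\,dt
+\kappa\cdot\#T .
\]

\begin{prop}\label{p2}
For $L\ge1$ and $\epsilon>0$ there are $k\in\N$ and $\kappa_0>0$ such
that
\[
\Phi_\bi(\alpha,T_\bi^*(\alpha))-\epsilon\,\psi_\bi(1)\le
\int_0^1\psi_\bi(\alpha(t))\,dt\le\Phi_\bi(\alpha,T)+\epsilon\,\psi_\bi(1)
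\]
for all $\kappa\le\kappa_0$, $\bi\in\N^d$, $\alpha\in\cA_L$, and all
finite sets $T\subset\,]0,1]$.
\end{prop}

\section{Optimality}\label{s5}

Let $e^\ad(N)$ be the infimum of $e(\Xt)$ over all adaptive methods with
$c(\Xt)\le N$. For $e^\fix(N)$ we only admit deterministic sets $T_\bi$.
For $e^\uni(N)$ we require in addition that $T_\bi=\{1/n,2/n,\dots,1\}$
for all $\bi$ in some finite set $\cJ\subset\N^d$, and $T_\bi=\emptyset$
otherwise.

Put $I_N=N^{1/(d+2)}$, and let
$\omega_d=2^{1-d}\pi^{d/2}/\Gamma(d/2)$ be the area of the positive part
of the unit sphere. Define
\[
\Psi(z)=\min_{y\ge0}\,(F(y)+zy).
\]
Then $\Psi(z)=1/2$ for $z\ge1$ and $\Psi(z)\sim(2z/3)^{1/2}$ as $z\to0$.
For $d-2<\gamma<2d$ put
\begin{gather*}
p=\frac{d+2}{\gamma+4},\qquad
A=\omega_d\int_0^\infty x^{d-3-\gamma}\,\Psi(x^{\gamma+4})\,dx,\\
C_{d,\gamma}=p\,(1-p)^{1/p-1}\,\pi^{-4}\,(\pi^2A)^{1/p}.
\end{gather*}
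Finally, for $v\in\cH$ and $1\le q\le2$,
\[
M_q^\ad(v)=\Bigl(\int_0^1E\|v(t)\|^q\,dt\Bigr)^{1/q},\qquad
M_q^\fix(v)=\Bigl(\int_0^1\bigl(E\|v(t)\|^2\bigr)^{q/2}dt\Bigr)^{1/q}.
\]

\begin{theorem}\label{t2}
Let $\star\in\{\ad,\fix\}$.
\begin{itemize}
\item[(a)] If $\gamma=d-2$, then
$e^\star(N)^2\sim\frac12\,\|g(X)\|_2^2\cdot\tau(I_N)$.
\item[(b)] If $d-2<\gamma<2d$, then
\[
e^\star(N)^2\sim C_{d,\gamma}\cdot M_{2p}^\star(g(X))^2\cdot
\lambda(I_N)\,I_N^{d-2}.
\]
\item[(c)] If $\gamma\ge2d$, then
\[
e^\star(N)\sim\frac1{\sqrt{6N}}\sum_{|\bi|\le I_N}\lambda_\bi^{1/2}\,
M_1^\star(g(X)h_\bi).
\]
\end{itemize}
\end{theorem}

\begin{rem}
Adaption therefore never improves the order. In cases (b) and (c) it does
improve the constant, unless the norms $\|g(X(t))\|$, respectively
$\|g(X(t))h_\bi\|$, are deterministic for almost every $t$. This follows
from Jensen's inequality.
\end{rem}

\begin{rem}
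The upper bounds are achieved by algorithms of the form \eqref{out},
where the auxiliary parameters grow sufficiently slowly with $N$. We do
not quantify this growth. As in the work of M\"uller-Gronbach and Ritter,
only evaluations of the $\beta_\bi$ are counted. The cost of the
operations in $H$ is not analyzed.
\end{rem}

We turn to uniform discretizations. With $b=\|g(X)\|_2^2$ and
$b_\bi=\|g(X)h_\bi\|_2^2$ let
\[
U(\cJ,n)=\sum_{\bi\in\cJ}b_\bi\frac{\lambda_\bi}{\mu_\bi}F(n/\mu_\bi)
+\sum_{\bi\notin\cJ}b_\bi\frac{\lambda_\bi}{2\mu_\bi},\qquad
U_N=\inf_{n\cdot\#\cJ\le N}U(\cJ,n).
\]

\begin{theorem}\label{t3}
We have $e^\uni(N)^2\sim U_N$. The ratio $e^\uni(N)/e^\fix(N)$ is bounded
if $\gamma<d$, and it tends to infinity if $\gamma\ge d$. If
$\lambda(x)=x^{-\gamma}$ with $\gamma\ge d$, then
\[
e^\uni(N)^2\sim\frac{\omega_d\,(\gamma+2)}{6d\,(\gamma+2-d)}\cdot
\Bigl(\frac{3b}{\pi^2}\Bigr)^{\frac d{\gamma+2}}\cdot
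\Bigl(\frac{B_N}{N}\Bigr)^{1-\frac d{\gamma+2}},\qquad
B_N=\sum_{|\bi|\le I_N}\lambda_\bi b_\bi .
\]
\end{theorem}

For $\gamma>d$ the sequence $B_N$ has a finite positive limit, so that
the conjecture \eqref{conj} holds.

The last result concerns space-time white noise, which violates our
assumption $\lambda(x)\to0$. For fixed nodes the order $N^{-1/6}$ is
known, see Davie, Gaines (2001) and M\"uller-Gronbach, Ritter (2007a).
The former paper also shows that multiplicative white noise makes linear
functionals of $X$ hard to approximate. This effect is behind the
counterexample below.

\begin{theorem}\label{t4}
Let $d=1$ and $\lambda=1$. Then all three minimal errors are of order
$N^{-1/6}$, and for $\star\in\{\ad,\fix\}$
\[
\liminf_{N\to\infty}N^{1/3}\,e^\star(N)^2\ge
C_{1,0}\cdot M^\star_{3/2}(g(X))^2 .
\]
The inequality is strict for $\star=\fix$, $g(x)=x$, and $\xi=h_1$. Hence
Theorem~\ref{t2}(b) does not extend to white noise.
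\end{theorem}

The exact constant for multiplicative white noise is not determined here.

\section{Proofs}\label{s6}

The following estimate takes the place of the trace class condition.

\begin{lemma}\label{l1}
If $y_\bi,z_\bi\ge0$ are non-increasing functions of $|\bi|$, then
\[
\sum_{\bi,\bj}y_\bi z_\bj\scp{xh_\bi}{h_\bj}^2\le
2^{d+1}\|x\|^2\sum_\bi y_\bi z_\bi,\qquad x\in H.
\]
\end{lemma}

\begin{proof}
We have $y_\bi z_\bj\le y_\bi z_\bi+y_\bj z_\bj$. The inner product is
symmetric in $\bi$ and $\bj$, and
$\sum_\bj\scp{xh_\bi}{h_\bj}^2\le2^d\|x\|^2$.
\end{proof}

Consider the equivalent norms on $\cH$ given by
$\|v\|_{(\theta)}^2=E\int_0^1e^{-\theta t}\|v(t)\|^2dt$, $\theta\ge0$. By
the It\^o isometry and Lemma~\ref{l1},
$\|\cZ v\|_{(\theta)}^2\preceq
\sum_\bj\lambda_\bj/(\mu_\bj+\theta)\cdot\|v\|_{(\theta)}^2$.
Hence $v\mapsto S(\cdot)\xi+\cZ g(v)$ is a contraction for large
$\theta$, which yields existence and uniqueness of $X$.

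Since $S_\bj$ has values in $[0,1]$ and total variation two,
\begin{equation}\label{tv}
\int_\R\,\sup_{|y|\le h}|S_\bj(x)-S_\bj(x+y)|^2\,dx\le4h .
\end{equation}

Let $c_\bk(u)=\prod_\ell\cos(k_\ell\pi u_\ell)$ for $\bk\in\N_0^d$. The
product $c_\bk h_\bi$ is a linear combination of at most $2^d$ functions
$h_\bj$, all with $\bigl||\bj|-|\bi|\bigr|\le|\bk|$. We call a process
\emph{simple} if it is a finite sum of terms $\chi\,\phi(t)\,c_\bk$,
where $\phi\in C^1([0,1])$ vanishes on some interval $[0,a]$ and $\chi$
is bounded and $\cF_a$-measurable. The simple processes are dense in
$\cH\cap L_4$ with respect to $\|\cdot\|_4$, and hence in $\cH$.

\subsection{Properties of nested discretizations}

Put $\cB_r=\cI_0\cup\dots\cup\cI_r$ and
\[
\varrho_r=4^{-r}\sum_{\bj\in\cB_r}\frac1{\mu_\bj},\qquad
D_r=\sum_{\bi\in\cI}\frac{\lambda_\bi}{\min(n_\bi,\nu_r)}+\tau(I).
\]
Then
\begin{equation}\label{Dr}
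1/\nu_r\preceq\rho(\nu_r)\le D_r,\qquad D\le D_r\le2^rD .
\end{equation}
Each $\cB_r$ is a ball, i.e., a set of the form
$\{\bi\in\N^d:|\bi|\le x\}$. For a non-empty ball $\cB$ let
\[
\eta(\cB)=\frac1{\#\cB}\sum_{\bj\in\cB}\frac1{\mu_\bj}\cdot
\sum_{\bi\in\cB}\lambda_\bi .
\]

\begin{lemma}\label{l2}
We have $\eta(\cB)\preceq1$, and $\eta(\cB)\to0$ as $\#\cB\to\infty$.
There is a sequence $\epsilon_m\to0$ such that every nested
discretization satisfies
\[
\sum_{r\ge0}\varrho_rD_r\preceq D,\qquad
\sum_{r>m}\varrho_rD_r\le\epsilon_mD .
\]
\end{lemma}

\begin{proof}
Chebyshev's sum inequality gives $\eta(\cB)\le\tau(0)$. Applying it to
the indices with $|\bi|>x$, for fixed $x$, we get
\[
\eta(\cB)\le\tau(x)+
O\Bigl(\frac1{\#\cB}\sum_{\bi\in\cB}(\lambda_\bi+1/\mu_\bi)\Bigr)
=\tau(x)+o(1).
\]
Next, $\varrho_rD_r\le\varrho_rD+\eta(\cB_r)\,4^{-r}\#\cB_r/\nu_r$. Here
\[
\sum_{r>m}\varrho_r\preceq\sum_\bj\frac{\min(\lambda_\bj,4^{-m})}{\mu_\bj},
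\qquad
\sum_r\frac{4^{-r}\#\cB_r}{\nu_r}\le2\sum_q\frac{4^{-q}\#\cI_q}{\nu_q}
\preceq D .
\]
It remains to note that for $m<r\le R$ the ball $\cB_r$ contains all
$\bi$ with $\lambda_\bi>4^{-m-1}\lambda(\sqrt d)$.
\end{proof}

For $v_0,\dots,v_R\in\cH$ define
\[
\cZh(v_r)_r(t)=\sum_{r=0}^R\sum_{\bi\in\cI_r}\lambda_\bi^{1/2}\int_0^t
S(t-\lceil s\rceil_r)(v_r(s)h_\bi)\,d\beta_\bi(s).
\]
We write $\cZh v$ if all $v_r$ are equal to $v$, and we put
$\cE=\cZ-\cZh$. Thus $\cE1=Z-\Zh$. By the It\^o isometry and
Lemma~\ref{l1},
\begin{equation}\label{Q}
\|\cZh(v_r)_r\|_2^2\le\sum_r\cQ_r(v_r),\qquad
\cQ_r(v):=\sum_{\bi\in\cI_r}\lambda_\bi\|(-\Delta)^{-1/2}(vh_\bi)\|_2^2
\preceq\varrho_r\|v\|_2^2 .
\end{equation}

Let $\Pi_r$ be the orthogonal projection of $\cH$ onto the adapted
processes that are constant on the $r$-cells. On an $r$-cell $J=[a,b[$ we
have $\Pi_rv=E(\nu_r\int_Jv(s)\,ds\,|\,\cF_a)$, and $\Pi_rv\to v$ as
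$\nu_r\to\infty$. Put
\[
\cN Y=S(\cdot)\xi+\cZh\bigl(g(\Pi_rY)\bigr)_r .
\]

\begin{lemma}\label{l3}
For $Y,Y'\in\cH$ we have
$\|Y-Y'\|_2\preceq\|(Y-\cN Y)-(Y'-\cN Y')\|_2$.
\end{lemma}

\begin{proof}
As in \eqref{Q},
\[
\|\cN Y-\cN Y'\|_{(\theta)}^2\preceq\sum_r\sum_{\bj\in\cB_r}
\frac{4^{-r}}{\mu_\bj+\theta}\,
E\int_0^1e^{-\theta\lceil s\rceil_r}\|\Pi_r(Y-Y')(s)\|^2\,ds .
\]
Since $\Pi_r$ is a contraction on each cell, the right-hand side is
$\preceq\sum_\bj\lambda_\bj/(\mu_\bj+\theta)\cdot\|Y-Y'\|_{(\theta)}^2$.
So $\cN$ has Lipschitz constant at most $1/2$ for some $\theta$ that does
not depend on the discretization.
\end{proof}

\begin{lemma}\label{l4}
For $v\in\cH$,
\begin{align*}
\|(1-\Pi_r)\cZ v\|_2^2&\preceq D_r\|v\|_2^2,\\
\|(1-\Pi_r)S(\cdot)\xi\|_2^2&\le
\frac1{\nu_r}\sum_\bj\scp{\xi}{h_\bj}^2\min(1,\mu_\bj/\nu_r).
\end{align*}
In particular, $\|X-\Pi_rX\|_2^2\preceq D_r$.
\end{lemma}

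\begin{proof}
Compare $\cZ v(t)$ with the adapted step process
$S(1/\nu_r)\cZ v(\lfloor t\rfloor_r)$. In the $\bj$th coordinate the
difference has the kernel
$S_\bj(t-s)-1_{\{s\le\lfloor t\rfloor_r\}}S_\bj(\lceil t\rceil_r-s)$.
It lies between $0$ and $S_\bj(t-s)$. Together with \eqref{tv} this shows
that the integral of its square with respect to $t$ is
$\preceq\min(1/\nu_r,1/\mu_\bj)$. Now use Lemma~\ref{l1} and \eqref{Dr}.
For the second claim compare with $S(\lceil t\rceil_r)\xi$, and use
$\int_0^\infty(S_\bj(t)-S_\bj(t+h))^2dt=(1-e^{-\mu_\bj h})^2/(2\mu_\bj)$.
\end{proof}

\begin{lemma}\label{l5}
If $V$ is simple and $I$ is sufficiently large, then
\[
\|\cE(g(X)-V)\|_2^2\preceq\bigl(\|g(X)-V\|_2^2+\eta(\cI)\bigr)\cdot D .
\]
\end{lemma}

\begin{proof}
Let $v=g(X)-V$. By \eqref{tv} the Brownian motions with $\bi\in\cI$
contribute $\preceq D\|v\|_2^2$. The others contribute at most
\[
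\sum_{|\bi|>I}\sum_\bj\frac{\lambda_\bi}{\mu_\bj}\,
E\int_0^1\scp{v(s)h_\bj}{h_\bi}^2\,ds .
\]
For the terms with $|\bj|>I/2$ we apply Lemma~\ref{l1} with
$y_\bi=\lambda(|\bi|\vee I)$ and $z_\bj=(|\bj|\vee I)^{-2}$. Their sum is
$\preceq(\lambda(I)I^{d-2}+\tau(I))\|v\|_2^2\preceq D\|v\|_2^2$.

Let $P$ be the orthogonal projection onto the span of the $c_\bk$ with
$|\bk|\le I/2$. For $|\bj|\le I/2$ and $|\bi|>I$ we have
$\scp{(Pv)h_\bj}{h_\bi}=0$, and $PV=V$ for large $I$. The sum of the
remaining terms is therefore
\begin{equation}\label{low}
\preceq\lambda(I)\sum_{\bj\in\cI}\frac1{\mu_\bj}\cdot\|(1-P)g(X)\|_2^2 .
\end{equation}
Let $x\in H$ and $y=\sum_{\bj\in\cI}\scp{x}{h_\bj}h_\bj$. The $c_\bk$ are
the Neumann eigenfunctions, so that
$\|(1-P)g(y)\|\preceq\|\nabla g(y)\|/I\preceq\|\nabla y\|/I$. Hence
\[
\|(1-P)g(x)\|^2\preceq\|x-y\|^2+\|\nabla y\|^2/I^2
\preceq\sum_\bj\min(1,\mu_\bj/I^2)\scp{x}{h_\bj}^2 .
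\]
Moreover,
\[
\mu_\bj\,E\int_0^1\scp{X(t)}{h_\bj}^2dt\le\scp{\xi}{h_\bj}^2+
\sum_\bi\lambda_\bi\,E\int_0^1\scp{g(X(s))h_\bi}{h_\bj}^2ds .
\]
Lemma~\ref{l1} now gives
$\|(1-P)g(X)\|_2^2\preceq\rho(I^2)\le
I^{-2}\sum_{\bi\in\cI}\lambda_\bi+\tau(I)$.
Since $\lambda(I)\,\#\cI\le\sum_{\bi\in\cI}\lambda_\bi$, the quantity
\eqref{low} is
$\preceq\eta(\cI)(\lambda(I)I^{d-2}+\tau(I))\preceq\eta(\cI)D$.
\end{proof}

A simple process may be moved out of the stochastic convolution at a
negligible cost.

\begin{lemma}\label{l6}
Let $V$ be simple and let $r$ be fixed. Along an admissible sequence the
processes
\[
\cE V-V(Z-\Zh)\qquad\text{and}\qquad(1-\Pi_r)\cZ V-V(Z-\Pi_rZ)
\]
have norm $o(D^{1/2})$ in $\cH$. The operator $v\mapsto\Pi_r(Vv)-V\Pi_rv$
on $\cH$ has norm $o(D^{1/2})$, too.
\end{lemma}

\begin{proof}
Multiplication by $V(\lfloor\cdot\rfloor_r)$ commutes with $\Pi_r$, and
$\|V-V(\lfloor\cdot\rfloor_r)\|_\infty=O(1/\nu_r)$. With \eqref{Dr} this
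proves the last claim.

We may assume that $V=\chi\phi c_\bk$. The factor $\chi$ can be taken out
of the stochastic integrals, so that
\begin{gather*}
(\cZ V-VZ)(t)=\chi\sum_{\bi,\bj}\lambda_\bi^{1/2}
\scp{c_\bk h_\bi}{h_\bj}\,h_\bj\int_0^1f_{\bi,\bj}(t,s)\,d\beta_\bi(s),\\
f_{\bi,\bj}(t,s)=\phi(s)S_\bj(t-s)-\phi(t)S_\bi(t-s).
\end{gather*}
For each $\bi$ at most $2^d$ indices $\bj$ occur, and they satisfy
$|\mu_\bj-\mu_\bi|=O(\mu_\bi^{1/2})$. The kernel $f=f_{\bi,\bj}$ is
continuous and vanishes for $t\le s$. For $t>s$ and some $c>0$ we have
\[
|f|=O\bigl(\mu_\bi^{-1/2}e^{-c\mu_\bi(t-s)}\bigr),\qquad
|\partial_sf|+|\partial_tf|=O\bigl(\mu_\bi^{1/2}e^{-c\mu_\bi(t-s)}\bigr).
\]
Hence $\iint f^2=O(\mu_\bi^{-2})$. If one argument of $f$ is moved by at
most $h$, then the squared $L_2$-norm of the change, taken in the other
argument, is $O(\min(h^2,\mu_\bi^{-2}))$.

The process $\cE V-V(Z-\Zh)$ has the same form as $\cZ V-VZ$. Its kernel
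is $f(t,s)$ for $\bi\notin\cI$, and it is
\[
f(t,s)-f(t,\lceil s\rceil_q)+
(\phi(\lceil s\rceil_q)-\phi(s))\,S_\bj(t-\lceil s\rceil_q)
\]
for $\bi\in\cI_q$. Its squared norm is thus
$O(\sum_{\bi\in\cI}\lambda_\bi/n_\bi^2+
\sum_{\bi\notin\cI}\lambda_\bi/\mu_\bi^2)=o(D)$.
Finally, comparing $\cZ V-VZ$ with its values at $\lfloor t\rfloor_r$, we
get
\[
\|(1-\Pi_r)(\cZ V-VZ)\|_2^2=O(\rho(\nu_r)/\nu_r)=o(D).
\]
Combine this with the last claim to obtain the second one.
\end{proof}

For $r\le m\le R$ put
\[
\zeta_r=Z-\Pi_r\Zh,\qquad
w_r(t)=\sum_{q\le m}\bigl(W_q(t)-W_q(\lfloor t\rfloor_{r\vee q})\bigr),
\]
and let $\zeta_r'$ be the projection of $\zeta_r$ onto the closed span of
the $h_\bi$ with $\bi\notin\cB_m$.

\begin{lemma}\label{l7}
We have $\|Z-\Zh\|_4^2\preceq D$ and $\|\zeta_r\|_4^2\preceq D_r$. For
fixed $m$, along an admissible sequence,
$\|\zeta_r-w_r-\zeta_r'\|_2^2=o(D)$.
\end{lemma}

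\begin{proof}
Write $\zeta_r=\sum_\bi\lambda_\bi^{1/2}\zeta_{r,\bi}h_\bi$ with
independent centered Gaussian processes $\zeta_{r,\bi}$. For
$\bi\notin\cI$ the variance of $\zeta_{r,\bi}(t)$ is at most $1/\mu_\bi$.
For $\bi\in\cI_q$ and $a=\lfloor t\rfloor_{r\vee q}$, the variable
$\zeta_{r,\bi}(t)$ is the average of
\[
\int_a^tS_\bi(t-s)\,d\beta_\bi(s)+
\int_0^a\bigl(S_\bi(t-s)-S_\bi(t'-\lceil s\rceil_q)\bigr)\,d\beta_\bi(s)
\]
over $t'$ in the $r$-cell of $t$. The two arguments in the last integral
are non-negative and differ by at most $2/\nu_{r\vee q}$. By \eqref{tv}
the variance is $\preceq1/\nu_{r\vee q}$. Thus the Gaussian field
$\zeta_r$ has variance $\preceq D_r$ at every point in time and space,
which gives the bound for $\|\zeta_r\|_4$. The bound for $Z-\Zh$ follows
from \eqref{tv} in the same way. The representation also shows that
$\zeta_{r,\bi}(t)-(\beta_\bi(t)-\beta_\bi(a))$ has variance
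$\preceq(\mu_\bi/\nu_{r\vee q})^2$. Sum over the bounded set $\cB_m$ and
use \eqref{Dr}.
\end{proof}

\subsection{The error expansion}

\begin{proof}[Proof of Theorem \ref{t1}]
For fixed $m$ we eventually have $R>m$. From then on the sets
$\cI_0,\dots,\cI_m$ do not depend on the discretization.

\emph{Step 1: the order of the error.}
Let $t$ belong to the $r$-cell $J=[a,b[$. The terms of \eqref{scheme}
that make up $\Xh(t)-S(t-a)\Xh(a)$ come from finer cells inside $J$, and
they have conditional mean zero given $\cF_a$. Hence $\Pi_r\Xh=x_{r,J}$
on $J$. By It\^o's product rule, $\Xh=\cN\Xh+\cM$, where $\cM(t)$ is the
sum over $r,q\le m$ of
\[
\int_0^tS(t-\lceil s\rceil_{r\vee q})\Bigl((gg')(\Pi_{r\vee q}\Xh(s))\,
\bigl(W_q(s)-W_q(\lfloor s\rfloor_{r\vee q})\bigr)\,dW_r(s)\Bigr).
\]
The increment of $W_q$ is independent of the factor in front of it, and
$gg'$ has linear growth. So $\|\cM\|_2=O(D^{1/2})(1+\|\Xh\|_2)$. By
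\eqref{Q} and Lemmas \ref{l2}, \ref{l4}, and \ref{l5}, the process
\[
X-\cN X=\cE g(X)+\cZh\bigl(g(X)-g(\Pi_rX)\bigr)_r
\]
has norm $\preceq D^{1/2}$. Lemma~\ref{l3} gives
$\|X-\Xh\|_2=O(D^{1/2})(1+\|\Xh\|_2)$. Since $D\to0$, the first claim
follows.

\emph{Step 2: the Milstein term.}
The map $v\mapsto(gg')(v)$ is continuous on $\cH$. By Step~1, both
$(gg')(\Pi_{r\vee q}\Xh)$ and $\Pi_m((gg')(X))$ tend to $(gg')(X)$. Both
are adapted and constant on the $(r\vee q)$-cells. By independence,
replacing the first with the second changes $\cM$ by $o(D^{1/2})$. By
\eqref{tv}, replacing $\lceil s\rceil_{r\vee q}$ with $\lceil s\rceil_r$
changes it by $O(1/\nu_m)=o(D^{1/2})$. Therefore
\[
\|\cM-\cZh(u_r)_r\|_2^2=o(D),\qquad
u_r=\Pi_m((gg')(X))\cdot w_r\quad\text{for }r\le m,
\]
with $u_r=0$ for $r>m$. Independence also gives
\begin{equation}\label{ind}
\|\Pi_mv\cdot w_r\|_2^2\preceq D_r\|v\|_2^2,\qquad v\in\cH .
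\end{equation}

\emph{Step 3: the residual.}
By density and Lemma~\ref{l7} we may assume that $V$ is simple. Let $G$
be a further simple process, and put
\[
\delta=\|g(X)-V\|_2+\|V\|_\infty\|g'(X)-G\|_4,\qquad Y=X-V(Z-\Zh).
\]
We have
\[
Y-\cN Y=\cE(g(X)-V)+\bigl(\cE V-V(Z-\Zh)\bigr)+
\cZh\bigl(g(X)-g(\Pi_rY)\bigr)_r .
\]
Lemmas \ref{l2}, \ref{l3}, \ref{l5}, and \ref{l6}, together with
\eqref{Q} and Step~2, imply
\begin{equation}\label{res}
\|Y-\Xh\|_2^2\preceq\delta^2D+\sum_r\cQ_r(y_r)+o(D),\qquad
y_r=g(X)-g(\Pi_rY)-u_r .
\end{equation}
By Lemmas \ref{l4} and \ref{l7} and by \eqref{ind},
$\|y_r\|_2^2\preceq(1+\|V\|_\infty^2)D_r$. Fix $m_0\le m$. Then
\begin{equation}\label{high}
\sum_{r>m_0}\cQ_r(y_r)\preceq(1+\|V\|_\infty^2)\,\epsilon_{m_0}D .
\end{equation}

\emph{Step 4: the levels $r\le m_0$.}
Write
\[
X-\Pi_rY=(1-\Pi_r)\bigl(S(\cdot)\xi+\cZ(g(X)-V)+\cZ V\bigr)
+\Pi_r\bigl(V(Z-\Zh)\bigr).
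\]
Lemmas \ref{l4} and \ref{l6} yield
$\|X-\Pi_rY-V\zeta_r\|_2^2\preceq\delta^2D_r+o(D)$. Furthermore,
\[
g(X)-g(X-V\zeta_r)=V\zeta_r\int_0^1g'(X-sV\zeta_r)\,ds .
\]
The integral is bounded and tends to $g'(X)$ in measure, hence in $L_4$.
By H\"older's inequality and Lemma~\ref{l7},
\[
\|g(X)-g(\Pi_rY)-GV\zeta_r\|_2^2\preceq\delta^2D_r+o(D).
\]
On the other hand, $\|(gg')(X)-GV\|_2\preceq\delta$ and
$\|\Pi_m(GV)-GV\|_\infty\to0$. So \eqref{ind} gives
$\|u_r-GVw_r\|_2^2\preceq\delta^2D_r+o(D)$. Using Lemma~\ref{l7} again we
arrive at
\[
\cQ_r(y_r)\preceq\delta^2\varrho_rD_r+\cQ_r(GV\zeta_r')+o(D).
\]
The values of $GV$ are linear combinations, with bounded coefficients, of
finitely many $c_\bk$. Each operator
$x\mapsto(-\Delta)^{-1/2}(h_\bi c_\bk x)$ is compact on $H$, so its norm
on the closed span of the $h_\bj$, $\bj\notin\cB_m$, tends to zero as
$m\to\infty$. Since $\|\zeta_r'\|_2^2\preceq2^rD$, we get
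$\lim_{m\to\infty}\limsup\cQ_r(GV\zeta_r')/D=0$.

Together with \eqref{res}, \eqref{high}, and Lemma~\ref{l2} this shows
\[
\limsup_{m\to\infty}\,\limsup\|Y-\Xh\|_2^2/D\preceq
\delta^2+(1+\|V\|_\infty^2)\,\epsilon_{m_0}.
\]
Let $m_0\to\infty$, and let $G\to g'(X)$ in $L_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Apply Theorem~\ref{t1} to $V=\Theta_Kg(X)$. For fixed $K$ and $m$ we have
$\Vh\to V$ in $L_2$, and by boundedness in $L_4$. Hence
$\|(\Vh-V)(Z-\Zh)\|_2^2=o(D)$ by Lemma~\ref{l7}. If first $K$ and then
$m$ is chosen large, we eventually have $\|\Vh-g(X)\|_2\le\epsilon$ and
\begin{equation}\label{exp}
\|X-\Xh-\Vh(Z-\Zh)\|_2\le\epsilon D^{1/2}.
\end{equation}

Given $\cG$, the $\beta_\bi$ are independent, and each is distributed as
a Brownian motion conditioned on its values on $T_\bi$, with $T_\bi$
treated as a fixed set. This standard fact, cf.\ Traub, Wasilkowski,
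Wo\'zniakowski (1988, Ch.~6), follows by induction on the number of
steps, since each node and the decision to stop are functions of earlier
values. Therefore $\Vh(Z-E(Z\,|\,\cG))$ has norm $\cR$ and is orthogonal
to all $\cG$-measurable processes in $L_2$. By \eqref{exp} it differs
from $X-X^*$ by at most $\epsilon D^{1/2}$. Both estimates follow.
\end{proof}

\subsection{Optimal nodes for a single component}

For $a>0$ we have
\begin{equation}\label{psi2}
\psi_\bi(a)=a\,\frac{\lambda_\bi}{\mu_\bi}\,
\Psi\Bigl(\frac{\kappa\mu_\bi^2}{a\lambda_\bi}\Bigr)
\asymp\min\Bigl(\frac{a\lambda_\bi}{\mu_\bi},(a\lambda_\bi\kappa)^{1/2}\Bigr).
\end{equation}
Since $\psi_\bi$ is concave and increasing with $\psi_\bi(0)=0$,
\begin{equation}\label{cont}
|\psi_\bi(a)-\psi_\bi(a')|\le\psi_\bi(|a-a'|)\preceq
\bigl(|a-a'|+|a-a'|^{1/2}\bigr)\,\psi_\bi(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p2}]
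Write $\mu=\mu_\bi$. If $1\in T$, then
$\sigma_\bi^2(t,T)=\sum_J\sigma_J^2(t)$, where $J$ runs through the
intervals into which $T$ divides $[0,1]$, and
\[
\sigma_J^2(t)=\min_{c\in\R}\int_J(S_\bi(t-s)-c)^2\,ds .
\]
Let $J=[t_0,t_1]$ have length $h$. Then
\[
\int_\R\sigma_J^2(t)\,dt=\frac h{2\mu}-\frac1{2\mu h}\iint_{J\times J}
e^{-\mu|s-s'|}\,ds\,ds'=\frac h\mu\,F\Bigl(\frac1{\mu h}\Bigr)=:w(h),
\]
and $w(h)\asymp\min(h^2,h/\mu)$. We have $\sigma_J^2(t)=0$ for $t<t_0$
and $\sigma_J^2(t)=e^{-2\mu(t-t_1)}\sigma_J^2(t_1)$ for $t>t_1$, where
$\sigma_J^2(t_1)\le\min(\mu^2h^3,1/\mu)$. Hence
$\int_{t_1}^\infty(t-t_1)\sigma_J^2(t)\,dt\preceq h\,w(h)$. Extending
$\alpha\in\cA_L$ by zero beyond $t=1$, we obtain
\begin{equation}\label{loc}
\Bigl|\int_0^1\alpha(t)\sigma_J^2(t)\,dt-\alpha(s)w(h)\Bigr|
\preceq L\,h\,w(h),\qquad s\in J .
\end{equation}

Put $\theta_\bi=\min(\kappa,L\lambda_\bi/\mu^2)$. By \eqref{psi2},
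$\theta_\bi/\psi_\bi(1)=O(\min((\kappa/\lambda_\bi)^{1/2},1/\mu_\bi))$,
which tends to zero uniformly in $\bi$ as $\kappa\to0$. For $0\le a\le L$
we have
\[
\lambda_\bi\,a\,w(h)\ge h\,\psi_\bi(a)-\theta_\bi .
\]
Indeed, take $x=1/h$ in \eqref{psi} if $\theta_\bi=\kappa$. Otherwise
take $x=0$ and use $F(y)\ge1/2-y$.

Let $k$ be large in terms of $L$. Adding the nodes $\ell/k$ to $T$ does
not increase $\sigma_\bi^2$, and it leaves at most $\#T+k$ intervals,
each of length at most $1/k$. On each of them apply \eqref{loc} and the
last inequality with $a=(\alpha(s)-k^{-1/2})_+$, and average over $s$.
This yields
\[
\Phi_\bi(\alpha,T)\ge
\int_0^1\psi_\bi\bigl((\alpha(s)-k^{-1/2})_+\bigr)\,ds-k\,\theta_\bi .
\]

If $T_\bi^*(\alpha)=\emptyset$, then
$\Phi_\bi(\alpha,\emptyset)\le\lambda_\bi/(2\mu)\int\alpha=
\int\psi_\bi(\alpha)$, because $\Psi=1/2$ on $[1,\infty[$. Otherwise
$\theta_\bi=\kappa$. By \eqref{loc} and the monotonicity of $F$, the
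$\ell$th block then contributes at most
$\psi_\bi(\alpha(\ell/k)+k^{-1/2})/k+\kappa$. In either case
\[
\Phi_\bi(\alpha,T_\bi^*(\alpha))\le
\int_0^1\psi_\bi\bigl(\alpha(s)+2k^{-1/2}\bigr)\,ds+k\,\theta_\bi .
\]
In view of \eqref{cont} it remains to choose $k$ large and then
$\kappa_0$ small.
\end{proof}

\subsection{Minimal errors}

Let $a_\bi(t)=\|g(X(t))h_\bi\|^2$ and $a(t)=\|g(X(t))\|^2$ if
$\star=\ad$. If $\star=\fix$, let $a_\bi(t)$ and $a(t)$ be the
expectations of these quantities. Then $a_\bi\le2^da$. All functions
$|h_\bi|$ have the same distribution and are positive almost everywhere,
so that $\inf_\bi a_\bi>0$ wherever $a>0$. In particular,
$b_\bi\asymp1$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
E\int_0^1|a_\bi(t)-a(t)|\,dt\to0\qquad\text{as }\min_\ell i_\ell\to\infty .
\end{equation}
Note that the indices with $\min_\ell i_\ell$ below a fixed bound form a
vanishing fraction of the annulus $\{x<|\bi|\le2x\}$ as $x\to\infty$.

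Define
\[
\Lambda^\star(\kappa)=\sum_\bi E\int_0^1\psi_\bi(a_\bi(t))\,dt,\qquad
\cL^\star(\kappa)=\inf_{\Xt}\bigl(e(\Xt)^2+\kappa\,c(\Xt)\bigr),
\]
where the infimum extends over the class $\star$. By \eqref{psi2},
$\Lambda^\star(\kappa)\asymp\Lambda(\kappa):=\sum_\bi\psi_\bi(1)$, and
this tends to zero with $\kappa$. Choose $I=I(\kappa)$, regularly varying
of index $-1/(\gamma+4)$ at zero, such that
\[
\lambda(I)/(\pi I)^4\sim\kappa .
\]

\begin{lemma}\label{l8}
We have $\cL^\star(\kappa)\sim\Lambda^\star(\kappa)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Fix $\delta\in\,]0,1[$ and a sequence $\kappa\to0$. Take $I=I(\kappa)$
and $\nu_r=2^{s-r}$, where $s$ is the integer with
$2^s\le\delta\kappa^{-1/2}<2^{s+1}$. Then
$n_\bi\asymp\delta(\lambda_\bi/\kappa)^{1/2}\succeq\delta I^2$ for
$\bi\in\cI$. For small $\kappa$ these are nested discretizations, and by
\eqref{psi2}
\[
D\preceq\Lambda/\delta,\qquad
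\kappa\sum_{\bi\in\cI}n_\bi\preceq\delta\Lambda .
\]
So the sequence is admissible. Apply Proposition~\ref{p1} with
$\epsilon=\delta^2$, and Proposition~\ref{p2} with $L=6K^3$ and
$\epsilon=\delta$. Below, $C$ denotes constants that do not depend on
$\delta$, and $\kappa$ is small. Put $\bar\alpha_\bi=\alpha_\bi$ if
$\star=\ad$ and $\bar\alpha_\bi=E\alpha_\bi$ if $\star=\fix$. Then
$E\int|\bar\alpha_\bi-a_\bi|\preceq\delta^2$, and \eqref{cont} gives
\[
\Bigl|\sum_\bi E\int_0^1\psi_\bi(\bar\alpha_\bi(t))\,dt-\Lambda^\star\Bigr|
\le C\delta\Lambda .
\]

Let $\Xt$ belong to the class $\star$. We let it evaluate the pilot nodes
first, without changing its output, and we denote the enlarged sets of
nodes by $T_\bi$. Then
\[
(1+\delta)\,e(\Xt)^2+\kappa\,c(\Xt)+C\delta\Lambda
\ge\cR^2+\kappa\,E\sum_\bi\#T_\bi
=\sum_\bi E\,\Phi_\bi(\bar\alpha_\bi,T_\bi)
\ge\Lambda^\star-C\delta\Lambda .
\]
Conversely, the pilot nodes can only decrease $\sigma_\bi^2$. So the
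algorithm from Section~\ref{s3} satisfies
\[
e(X^*)^2+\kappa\,c(X^*)\le
(1+\delta)\sum_\bi E\,\Phi_\bi(\bar\alpha_\bi,T_\bi^*(\bar\alpha_\bi))
+C\delta\Lambda\le\Lambda^\star+C\delta\Lambda .
\]
Since $\delta$ is arbitrary, the claim follows.
\end{proof}

Put $\Sigma(x)=\sum_{|\bi|\le x}\lambda_\bi^{1/2}M_1^\star(g(X)h_\bi)$,
and note that $M_1^\star(g(X)h_\bi)=E\int a_\bi^{1/2}\asymp1$. If
$\gamma\ge2d$, then $\lambda(x)^{1/2}x^d=o(\Sigma(x))$ by Karamata's
theorem, so that $\Sigma$ is slowly varying.

\begin{lemma}\label{l9}
As $\kappa\to0$, with $I=I(\kappa)$,
\[
\Lambda^\star(\kappa)\sim
\begin{cases}
b\,\tau(I)/2,&\gamma=d-2,\\
\pi^{-2}A\,M_{2p}^\star(g(X))^{2p}\,\lambda(I)I^{d-2},&d-2<\gamma<2d,\\
(2\kappa/3)^{1/2}\,\Sigma(I),&\gamma\ge2d.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\gamma<2d$. Then $\sum\lambda_\bi^{1/2}=\infty$, so that each single
$\psi_\bi(1)$ is $o(\Lambda)$. Moreover, $\psi_\bi(1)$ varies by a
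bounded factor on each annulus $\{x<|\bi|\le2x\}$. By \eqref{cont} and
\eqref{RL} we may thus replace $a_\bi$ with $a$ in $\Lambda^\star$. Since
$\psi_\bi(y)\le(1+y)\psi_\bi(1)$, dominated convergence reduces the claim
to the asymptotics of $\sum_\bi\psi_\bi(y)$ for fixed $y>0$.

If $\gamma=d-2$, we use that $\psi_\bi(y)=y\lambda_\bi/(2\mu_\bi)$ for
$|\bi|>cI$, where $c$ depends on $y$. The other indices contribute
$O(\lambda(I)I^{d-2})=o(\tau(I))$, and $\tau(cI)\sim\tau(I)$. If
$d-2<\gamma<2d$, then \eqref{psi2} leads to a Riemann sum in $\bi/I$, for
which Potter's bounds provide an integrable majorant. Hence
\[
\frac{\sum_\bi\psi_\bi(y)}{\lambda(I)I^{d-2}}\to
\frac{\omega_d}{\pi^2}\int_0^\infty y\,x^{d-3-\gamma}\,
\Psi(x^{\gamma+4}/y)\,dx=\pi^{-2}A\,y^p .
\]

Let $\gamma\ge2d$ and $\delta\in\,]0,1[$. The indices with
$|\bi|>\delta I$ contribute
$O(\lambda(I)I^{d-2})=o(\kappa^{1/2}\Sigma(I))$. For the others we
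eventually have $\kappa\mu_\bi^2/\lambda_\bi\le2\delta^4$. By
\eqref{psi2}, the ratio of $\psi_\bi(y)$ and
$(2y\lambda_\bi\kappa/3)^{1/2}$ is then close to one for small $\delta$,
uniformly in $y\ge\delta$. For $y<\delta$ both quantities are
$\preceq(\delta\lambda_\bi\kappa)^{1/2}$. Use
$\Sigma(\delta I)\sim\Sigma(I)$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b) and (c)]
Put $p=1/2$ in case (c). By Lemmas \ref{l8} and \ref{l9},
$\cL=\cL^\star$ is regularly varying of index $1-p\in\,]0,1[$ at zero.
Choose $\kappa_N\to0$ with $(1-p)\cL(\kappa_N)/\kappa_N\sim N$. Then
\[
e^\star(N)^2\ge\cL(\kappa_N)-\kappa_NN\sim p\,\cL(\kappa_N).
\]
Conversely, take methods whose error $e_\kappa$ and cost $c_\kappa$
satisfy $e_\kappa^2+\kappa c_\kappa\sim\cL(\kappa)$. For $y>0$ we have
$e_\kappa^2+y\kappa c_\kappa\ge\cL(y\kappa)$, and therefore
\[
(y-1)\,\kappa c_\kappa/\cL(\kappa)\ge y^{1-p}-1-o(1).
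\]
Letting $y\to1$ from both sides we get
$\kappa c_\kappa\sim(1-p)\cL(\kappa)$ and
$e_\kappa^2\sim p\,\cL(\kappa)$. For $\kappa=y\kappa_N$ with $y>1$ the
cost is eventually below $N$. Hence $e^\star(N)^2\sim p\,\cL(\kappa_N)$.

Let $I=I(\kappa_N)$. In case (b) the choice of $\kappa_N$ means that
\[
N\sim(1-p)\,\pi^2A\,M_{2p}^\star(g(X))^{2p}\,I^{d+2}.
\]
Solve for $I$, and use that $\lambda(x)x^{d-2}$ has index
$-(d+2)(1/p-1)$. This gives (b).

In case (c) we have $N\sim\Sigma(I)/(6\kappa_N)^{1/2}$, so that
$e^\star(N)^2\sim\Sigma(I)^2/(6N)$. With
$\vartheta=\lambda(I)^{1/2}I^d/\Sigma(I)\to0$ we have
$N\asymp I^{d+2}/\vartheta$. Thus eventually $I\le I_N$, and
\[
0\le\Sigma(I_N)-\Sigma(I)\preceq\lambda(I)^{1/2}I_N^d
\asymp\vartheta^{2/(d+2)}\,\Sigma(I).
\]
This gives (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2}(a) and \ref{t3}]
Let $e(\cJ,n)$ be the minimal error for the uniform discretization given
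by $\cJ$ and $n$, and write $k=\#\cJ$. Since $b_\bi\asymp1$,
\begin{equation}\label{Uord}
U(\cJ,n)\succeq\rho(n)+\tau(k^{1/d}),
\end{equation}
with $\asymp$ if $\cJ$ is a ball. In particular, $U_N\to0$.

Consider a sequence of pairs $(\cJ,n)$ with $k,n\to\infty$, and fix
$\delta\in\,]0,1[$. Take the nested discretization with
$I=\delta\min(k^{1/d},n^{1/2})$ and all $\nu_r=n$. Then
$\cJ'=\cJ\cup\cI$ has at most $(1+\delta)k$ elements, and
\[
D=O\bigl(\rho(n)+\tau(k^{1/d})\bigr)=O(U(\cJ',n)).
\]
For $\alpha\in\cA_L$ the integral $\int\alpha\,\sigma_\bi^2(\cdot,T)$
equals $(\int\alpha+O(1/n))F(n/\mu_\bi)/\mu_\bi$ if $T=\{1/n,\dots,1\}$,
see \eqref{loc}, and it equals $(\int\alpha+O(1/\mu_\bi))/(2\mu_\bi)$ if
$T=\emptyset$. Proposition~\ref{p1}, with $\epsilon$ arbitrarily small,
therefore yields
\begin{equation}\label{Ueq}
e(\cJ,n)^2\ge e(\cJ',n)^2\sim U(\cJ',n).
\end{equation}
Let $n'=\lfloor n/(1+\delta)\rfloor$. Since $yF(y)$ increases,
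$U(\cdot,n')\le(n/n')\,U(\cdot,n)$.

Suppose that $(\cJ,n)$ asymptotically attains $U_N$. Then $k,n\to\infty$
by \eqref{Uord}. Applying \eqref{Ueq} to $(\cJ,n')$ we get
$e^\uni(N)^2\le(1+\delta+o(1))\,U_N$.

Now suppose that $(\cJ,n)$ asymptotically attains $e^\uni(N)$. Again
$k,n\to\infty$. Otherwise one of them is bounded along a subsequence. We
could then enlarge $\cJ$ and replace $n$ by a multiple in such a way that
both parameters tend to infinity, the bounded one arbitrarily slowly. By
\eqref{Uord} and \eqref{Ueq} this contradicts $e^\uni(N)\to0$. Hence
\eqref{Ueq} applies, and $U(\cJ',n)\ge(n'/n)\,U_N$. Letting $\delta\to0$
we conclude that $e^\uni(N)^2\sim U_N$.

By \eqref{RL},
\begin{equation}\label{tail}
\sum_{|\bi|>x}|b_\bi-b|\,\lambda_\bi/\mu_\bi=o(\tau(x)).
\end{equation}
Let $\gamma<d$. The ball of radius $I_N$ together with
$n=\lfloor I_N^2\rfloor$ shows that
\[
U_N\le O(\lambda(I_N)I_N^{d-2})+(1+o(1))\,b\,\tau(I_N)/2 .
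\]
For $\gamma=d-2$ this is the upper bound in Theorem~\ref{t2}(a). The
lower bound follows from $e^\star(N)^2\ge\cL^\star(\kappa)-\kappa N$ with
$\kappa=\lambda(I_N)/(\pi I_N)^4$ and Lemmas \ref{l8} and \ref{l9},
because $\kappa N=o(\tau(I_N))$.

We now know that $e^\fix(N)^2\asymp\tau(I_N)$ for $\gamma<2d$. So the
ratio in Theorem~\ref{t3} is bounded if $\gamma<d$. Let
$d\le\gamma<2d$, and suppose that $U_N=O(\tau(I_N))$ along a subsequence.
By \eqref{Uord}, asymptotic minimizers satisfy $I_N^d=O(k)$ and hence
$n=O(I_N^2)$. This contradicts \eqref{Uord}, since
$\rho(x^2)/\tau(x)\to\infty$ by Karamata's theorem. If $\gamma\ge2d$,
then $e^\fix(N)^2=N^{-1+o(1)}$, whereas \eqref{Uord} and
$\rho(n)\succeq1/n$ give $U_N\ge N^{-1+d/(\gamma+2)+o(1)}$.

Finally, let $\lambda(x)=x^{-\gamma}$ with $\gamma\ge d$, and write
$k=\omega_dx^d/d$. We have $\rho(n)\asymp1/n$ if $\gamma>d$ and
$\rho(n)\asymp\ln(1+n)/n$ if $\gamma=d$. By \eqref{Uord}, asymptotic
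minimizers satisfy $x\asymp(N/B_N)^{1/(\gamma+2)}$ and $n\asymp N/k$. In
this range $x^2=o(n)$, and $\sum_{|\bi|\le\delta x}\lambda_\bi b_\bi\sim
B_N$ for every $\delta>0$. Each index with $|\bi|\le\delta x$ contributes
at least $(1-o(1))\lambda_\bi b_\bi/(6n)$ to $U(\cJ,n)$, whether or not
it belongs to $\cJ$. Among the other indices at most $k$ belong to $\cJ$,
and $\lambda_\bi/\mu_\bi$ decreases with $|\bi|$. Using \eqref{tail} and
letting $\delta\to0$ we obtain
\[
U(\cJ,n)\ge(1-o(1))\Bigl(\frac{B_N}{6n}+
\frac{b\,\omega_d}{2\pi^2(\gamma+2-d)}\,x^{d-2-\gamma}\Bigr),
\]
with asymptotic equality if $\cJ$ is a ball. For $n=N/k$ the bracket is
minimal at $x^{\gamma+2}=3bN/(\pi^2B_N)$, where it takes the stated
value.
\end{proof}

\subsection{Space-time white noise}

\begin{proof}[Proof of Theorem \ref{t4}]
Now $R=0$, and we use \eqref{scheme} with $m=-1$, so that $\cM=0$. We
still have $\eta(\cI)\preceq1$ and $\varrho_0D_0\preceq D$. Lemmas
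\ref{l3}--\ref{l6} and the first bound in Lemma~\ref{l7} do not use
$\lambda(x)\to0$. Step~1 of the proof of Theorem~\ref{t1} thus gives
$\|X-\Xh\|_2^2\preceq D$. Taking $I=I_N$ and $\nu_0=\lfloor
I_N^2\rfloor$ we get $e^\uni(N)^2\preceq N^{-1/3}$.

Let $P_M$ be the orthogonal projection onto the span of $h_1,\dots,h_M$,
and let $V$ be simple. We apply $1-P_M$ to
\[
X-\Xh=\cE V+\cE(g(X)-V)+\cZh\bigl(g(X)-g(\Pi_0\Xh)\bigr).
\]
The last term then has squared norm
$\preceq D\sum_{j>M}1/\mu_j\preceq D/M$. In \eqref{low} only the indices
$j>M$ remain, so that $\eta(\cI)$ may be replaced with $1/M$ in
Lemma~\ref{l5}. Moreover, $P_M(V(Z-\Zh))$ involves a fixed finite number
of components of $Z-\Zh$, and so its squared norm is $O(1/\nu_0)=o(D)$.
With Lemma~\ref{l6} we obtain
\[
\limsup\|(1-P_M)(X-\Xh)-V(Z-\Zh)\|_2^2/D\preceq\|g(X)-V\|_2^2+1/M .
\]
Consequently, for large $M$, the lower bound in Proposition~\ref{p1}
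holds for $\|(1-P_M)(X-\Xt)\|_2$, and a fortiori for
$\|(1-P_1)(X-\Xt)\|_2$. The remaining steps that lead to the lower bound
in Theorem~\ref{t2}(b) do not use $\lambda(x)\to0$. Hence
\begin{equation}\label{wl}
\|(1-P_1)(X-\Xt)\|_2^2\ge
(1-o(1))\,C_{1,0}\,M_{3/2}^\star(g(X))^2\,N^{-1/3},
\end{equation}
uniformly over the methods in the class $\star$ with $c(\Xt)\le N$. This
proves the first two claims.

Let $g(x)=x$ and $\xi=h_1$, and consider fixed sets $T_i$ with
$\sum_i\#T_i\le N$. In view of \eqref{wl} it suffices to show that
$Y(t)=\scp{X(t)}{h_1}$ satisfies
\[
E\bigl(Y(t)-E(Y(t)\,|\,\cG)\bigr)^2\succeq N^{-1/3}
\]
for $t\ge1/2$ and large $N$. The component of $Y(t)$ in the second Wiener
chaos of $\beta_i$ is
\[
e^{-\mu_1t}\int_0^t\!\int_0^sf_i(s-s')\,d\beta_i(s')\,d\beta_i(s),\qquad
f_i(y)=e^{\mu_1y}\scp{S(y)(h_1h_i)}{h_1h_i}.
\]
Approximating $h_1$ by cosine polynomials we see that
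$f_i(y/\mu_i)\to e^{-y}$ uniformly on $[0,1]$ as $i\to\infty$. These
chaos spaces are mutually orthogonal and invariant under
$E(\cdot\,|\,\cG)$. The conditional expectation has a kernel that is
constant on $J\times J$ for each open interval $J$ that does not meet
$T_i$.

If $i$ is large and $\#T_i\le\mu_i/4$, then $[0,1/2]$ contains at least
$\mu_i/5$ disjoint such intervals of length $1/\mu_i$. Each of them
contributes $\succeq\mu_i^{-2}$ to the mean squared error, so that the
index $i$ contributes $\succeq1/\mu_i$. Among the indices
$i\in\,]I_N,2I_N]$ at most $4I_N/\pi^2<I_N/2$ violate $\#T_i\le\mu_i/4$.
Summing over the others gives the bound $\succeq1/I_N=N^{-1/3}$.
\end{proof}

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Bingham, N. H., Goldie, C. M., and Teugels, J. L. (1987),
Regular Variation, Cambridge Univ.\ Press, Cambridge.

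Davie, A. M., and Gaines, J. G. (2001),
Convergence of numerical schemes for the solution of parabolic stochastic
partial differential equations,
Math.\ Comp.\ {\bf 70}, 121--134.

Foondun, M., Khoshnevisan, D., and Mahboubi, P. (2015),
Analysis of the gradient of the solution to a stochastic heat equation
via fractional Brownian motion,
Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.\ {\bf 3}, 133--158.

Hofmann, N., M\"uller-Gronbach, T., and Ritter, K. (2001),
The optimal discretization of stochastic differential equations,
J.\ Complexity {\bf 17}, 117--153.

Hong, J., Jin, D., and Wang, X. (2025),
Asymptotic error distribution of numerical methods for parabolic SPDEs
with multiplicative noise, arXiv:2511.05251.

Jentzen, A., and R\"ockner, M. (2015),
A Milstein scheme for SPDEs,
Found.\ Comput.\ Math.\ {\bf 15}, 313--362.

Kazashi, Y., and Le Gia, Q. T. (2019),
A non-uniform discretization of stochastic heat equations with
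multiplicative noise on the unit sphere,
J.\ Complexity {\bf 50}, 43--65.

M\"uller-Gronbach, T., and Ritter, K. (2007a),
Lower bounds and nonuniform time discretization for approximation of
stochastic heat equations,
Found.\ Comput.\ Math.\ {\bf 7}, 135--181.

M\"uller-Gronbach, T., and Ritter, K. (2007b),
An implicit Euler scheme with non-uniform time discretization for heat
equations with multiplicative noise,
BIT {\bf 47}, 393--418; cited from arXiv:math/0604600.

St\c{e}pie\'n, {\L}. (2023),
Adaptive step-size control for global approximation of SDEs driven by
countably dimensional Wiener process, arXiv:2303.13171.

Traub, J. F., Wasilkowski, G. W., and Wo\'zniakowski, H. (1988),
Information-Based Complexity, Academic Press, New York.

}

\end{document}
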